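# Nearly Work-Efficient Parallel DFS Without Dynamic Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghaffari, Grunau and Qu showed that a depth-first search tree of an undirected graph can be computed with $\tilde O(m+n)$ work and $\tilde O(\sqrt n)$ depth. Their proof combines the Aggarwal–Anderson path-reduction scheme, parallel batch-dynamic connectivity, and dynamic rake-and-compress trees. We give a short proof that uses none of these. Our algorithm is deterministic, and its only data structures are arrays, stacks and counters.

## 1. Introduction

### Previous results

Computing the lexicographically first depth-first search (DFS) tree is P-complete (Reif [13]), so parallel algorithms look for an arbitrary DFS tree. Aggarwal and Anderson [3] gave a randomized algorithm with polylogarithmic depth and large polynomial work. Goldberg, Plotkin and Vaidya [9] gave a deterministic algorithm with depth $\tilde O(\sqrt n)$, whose work is also far from linear. Chauhan, Datta and Praveen [5] survey the area and treat restricted graph classes.

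Ghaffari, Grunau and Qu [8, Theorem 1.1] obtained $\tilde O(m+n)$ work and $\tilde O(\sqrt n)$ depth with high probability, and sketched a derandomization. To our knowledge, this is still the best depth known with near-linear work in general undirected graphs, and theirs is the only previous proof. It has two parts, repeated at each of $O(\log n)$ levels of recursion.

- **Separator.** A balanced separator of $O(\sqrt n)$ paths is built by starting from $n$ paths and repeatedly merging "long" paths with "short" ones. This needs a routine for nearly maximal disjoint paths, a decremental adjacency structure, and separate arguments for two exceptional cases.
- **Absorption.** These paths are added to a partial DFS tree. This needs a parallel batch-dynamic connectivity structure [1] and batch-dynamic rake-and-compress trees [2], extended with new augmentations and path queries.

### What is new

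We give a simpler proof of their theorem, in the following deterministic form.

> **Theorem.** Given an undirected graph $G$ with $n$ vertices and $m$ edges, and a vertex $r$, a DFS tree rooted at $r$ can be computed deterministically with $O((m+n)\log^4 n)$ work and $O(\sqrt n\log^4 n)$ depth.

The contribution is the proof; the polynomial factors are those of [8]. Each of the two parts above is replaced by one observation.

1. **A separator needs no merging.** Run $k$ depth-first searches at once, and stop when half of the graph has been visited. The $k$ stacks are a balanced separator.
2. **Small components need no dynamic connectivity.** Apply the first observation recursively *before* building any of the tree. This gives $\tilde O(\sqrt n)$ paths whose removal leaves components touching only $O(m/\sqrt n)$ edges each. The tree absorbs all these paths in $\tilde O(\sqrt n)$ steps. Each step cuts through at most one small component, which we can afford to recompute from scratch.

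What remains is small enough for ordinary DFS.

### Borrowed ideas

Growing a partial DFS tree through separator paths, taking the longer half of a path each time, is due to Aggarwal and Anderson [3]. Advancing many searches at once by maximal matchings appears in [9] and [8]. Stopping a single DFS midway, so that its stack separates the finished vertices from the unvisited ones, is a familiar device in combinatorics; see Ben-Eliezer, Krivelevich and Sudakov [4]. Lemma 3 is a standard fact about normal trees [7], which correspond to the "initial segments" of [3]. We prove everything we need from these sources.

## 2. Conventions

As in [8], the model is the CRCW PRAM with arbitrary writes. We use the following classical deterministic routines as black boxes, on inputs of size $N\le n^{O(1)}$.

- **(P1)** With $O(N\log n)$ work and $O(\log n)$ depth, one can compute prefix sums, sort, find connected components and a spanning forest, and list a path between two given vertices of a connected graph [6, 12, 14, 15]. The last task is done by rooting a spanning tree with the Euler tour technique.
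- **(P2)** With $O(N\log^3 n)$ work and $O(\log^3 n)$ depth, one can find an inclusion-maximal matching [11].

The graph $G=(V,E)$ is simple. By (P1) we may restrict to the component of $r$, so assume that $G$ is connected and $n\ge2$. Put

$$s=\lceil\sqrt n\,\rceil,\qquad d=\lceil m/n\rceil .$$

Then $ds^2=O(dn)=O(m)$.

Cut the adjacency array of each vertex $v$ into $w(v)=\lceil \deg(v)/d\rceil\ge1$ **blocks** of at most $d$ neighbors. A set $U\subseteq V$ has **weight** $w(U)=\sum_{v\in U}w(v)$ and **volume** $\operatorname{vol}(U)=\sum_{v\in U}\deg(v)$. Degrees and blocks always refer to the whole graph $G$. We have

$$|U|\le w(U),\qquad \operatorname{vol}(U)\le d\,w(U),\qquad w(V)\le n+2m/d\le 3n. \tag{1}$$

## 3. A few paths leave only small components

**Lemma 1.** *Let $U\subseteq V$ with $w(U)>s$. With $O(d\,w(U)\log^3 n)$ work and $O(s\log^3 n)$ depth, we can partition $U$ into two sets $A$ and $D$ and at most $2w(U)/s$ paths, such that no edge joins $A$ to $D$ and $w(A),w(D)\le w(U)/2$.*

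*Proof.* Take $k=\lceil w(U)/s\rceil\le 2w(U)/s$ stacks, initially empty, and a list of the vertices of $U$. Each vertex of $U$ is *new*, on a stack, or *done*. Initially all are new. Vertices outside $U$ are never new. Repeat the following round.

1. Each stack names its *candidates*. A nonempty stack names the vertices in the first remaining block of its top vertex. The empty stacks each draw a different vertex off the list, as long as the list lasts, and each names the vertex it drew.
2. Compute a maximal matching in the bipartite graph that joins each stack to its new candidates. Each matched stack pushes its partner.
3. Each unmatched nonempty stack discards the block it named. If this was the last block of its top vertex, that vertex is popped and becomes done.

Stop after the first round at whose end the new vertices have weight at most $w(U)/2$. Output the set $A$ of new vertices, the set $D$ of done vertices, and the nonempty stacks. Each stack is a path, since a vertex is pushed only onto an empty stack or onto one of its neighbors.

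*Separation.* By maximality, every new candidate of an unmatched stack is pushed by another stack in the same round. So at the end of a round, no vertex of a discarded block is new, and no vertex drawn so far is new. A done vertex has discarded all its blocks, so it has no neighbor in $A$.

*Balance.* The stopping rule gives $w(A)\le w(U)/2$. At the start of the last round, the new vertices had weight more than $w(U)/2$. None of them is in $D$, because no vertex is pushed and popped in the same round. Hence $w(D)\le w(U)/2$.

*Cost.* If the list runs out in some round, then no vertex is new at the end of that round, so it is the last. In every other round, each of the $k$ stacks draws a vertex, pushes a vertex, or discards a block. At most $|U|+|U|+w(U)\le 3w(U)$ such events can occur. So there are at most $3w(U)/k+1\le 3s+1$ rounds.

A round consists of $O(1)$ calls to (P1) and (P2) on inputs of size $O(kd)$. Since $sk\le2w(U)$, the bounds follow. ∎

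**Lemma 2.** *With $O(m\log^4 n)$ work and $O(s\log^4 n)$ depth, we can find $O(s\log n)$ vertex-disjoint paths in $G-r$, with vertex set $Q$, such that every component of $G-(Q\cup\{r\})$ has weight at most $s$.*

*Proof.* Start with $U=V\setminus\{r\}$. If $w(U)\le s$, stop. Otherwise apply Lemma 1, keep its paths, and recurse on $A$ and $D$ in parallel. The sets at which the recursion stops have weight at most $s$, and no edge joins two of them. Each component of $G-(Q\cup\{r\})$ therefore lies in one of them.

Weights halve at each level, so there are $O(\log n)$ levels. The sets at one level are disjoint, so their total weight is at most $3n$. Each level thus yields at most $6n/s\le6s$ paths, and costs $O(dn\log^3 n)=O(m\log^3 n)$ work and $O(s\log^3 n)$ depth. ∎

## 4. Growing the tree through the paths

Two vertices of a rooted tree are *comparable* if one is an ancestor of the other. A rooted tree $T\subseteq G$ is **normal** in $G$ if every path of $G$ with both ends in $T$ and no inner vertex in $T$ has comparable ends. A path rooted at one of its ends is always normal. A spanning tree is normal exactly when every edge of $G$ has comparable ends, that is, when it is a DFS tree.

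Let $T$ be normal and let $C$ be a component of $G-T$. Any two neighbors of $C$ in $T$ are joined by a path through $C$, so they are comparable. Call the deepest of these neighbors the **anchor** of $C$.

**Lemma 3.** *Let $T$ be normal in $G$, let $C$ be a component of $G-T$ with anchor $x$, and let $y\in C$ be adjacent to $x$. Let $T_C$ be a tree rooted at $y$ that is normal in $G[C]$. Then attaching $T_C$ to $T$ by the edge $xy$ gives a normal tree in $G$.*

*Proof.* Take a path with ends $u,v$ in the new tree and no inner vertex in it. If $u,v\in T$, they are comparable because $T$ is normal. Otherwise say $u\in T_C$, so that all inner vertices lie in $C$. If $v\in T_C$, the ends are comparable because $T_C$ is normal in $G[C]$. If $v\in T$, then $v$ is a neighbor of $C$. So $v$ is $x$ or an ancestor of $x$, and hence an ancestor of $u$. ∎

**Lemma 4.** *Given the paths of Lemma 2, we can find a normal tree rooted at $r$ that contains every vertex of $Q$, with $O(m\log^3 n)$ work and $O(s\log^3 n)$ depth.*

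*Proof.* We grow a normal tree $T$ from the single vertex $r$. We use the following terms.

- A *target* is a vertex of $Q\setminus T$. On each given path, the targets will always form a subpath, called its *remainder*.
- A *cell* is a component of $G-(Q\cup T)$. Cells only shrink or split as $T$ grows. By Lemma 2 and (1), every cell has volume at most $ds$.
- A vertex is *live* if it lies in a component of $G-T$ that contains a target. A vertex that is not live never becomes live.

We store each given path as an array and its remainder as an interval. For each cell we store its vertices and a *counter*, equal to the number of edges from the cell to targets. Each vertex records whether it is in $T$ and, if not, its cell or its place on a given path.

A vertex is live if and only if it is a target or lies in a cell with a positive counter. Indeed, a path in $G-T$ that starts in a cell stays there until it first meets a target. So liveness can be tested in constant time.

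Finally, we keep a stack $S$ of ordered pairs, stored in an array. When a vertex $x$ joins $T$ (including $r$ at the start), we push $(x,y)$ for every neighbor $y$ of $x$. The pairs of an ancestor are pushed before those of its descendants. Call $(x,y)$ *live* if $y$ is live.

**Algorithm.** While $S$ is nonempty, inspect its top $ds$ pairs, or all of them if there are fewer. If none is live, pop them. Otherwise let $(x,y)$ be the topmost live pair, and perform the following *extension*.

1. If $y$ is a target, let $q=y$. Otherwise $y$ lies in a cell $K$ with a positive counter. Scan the edges at $K$ for an edge $zq$ with $z\in K$ and $q$ a target. Walk from $y$ to $z$ along a path in $G[K]$, and step to $q$.
2. Continue from $q$ to the farther end of its remainder. Let $P$ be the whole path traversed from $y$. Attach $P$ to $T$ by the edge $xy$, shorten the remainder, and push the pairs of the vertices of $P$ in order.
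3. Decrease the counter of each cell adjacent to $P\cap Q$ by its number of edges to $P\cap Q$. If step 1 used a cell $K$, replace it by the components of $G[K]-P$, computing them and their counters from scratch.

The set $Q\cup T$ gains only vertices of $K$, so no other cell changes. The stored data therefore stay correct.

**Correctness.** Only pairs that are not live are popped, and they never become live. Hence at all times,

$$\text{if } xy\in E,\ x\in T \text{ and } y \text{ is live, then } (x,y) \text{ is on } S. \tag{2}$$

In an extension, let $C$ be the component of $G-T$ containing $y$. All vertices of $C$ are live. If $x$ were not the anchor of $C$, the anchor would be a proper descendant of $x$. By (2) it would have a live pair on $S$, and this pair would lie above $(x,y)$, a contradiction. So $x$ is the anchor. Since $P$ is a path in $C$ starting at $y$, Lemma 3 shows that $T$ stays normal.

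Suppose that a target remains. Since $G$ is connected, the component of $G-T$ containing it has an edge to $T$, so $S$ is nonempty by (2). Thus $Q\subseteq T$ when the algorithm stops.

**Number of iterations.** At most $2m$ pairs are ever pushed. So at most $2m/(ds)+1\le 2s+1$ iterations pop. Each extension removes at least half of the vertices of one of the $O(s\log n)$ remainders. So there are $O(s\log^2 n)$ extensions.

**Cost.** Initialization takes $O(m\log n)$ work and $O(\log n)$ depth by (P1). An iteration makes $O(1)$ calls to (P1), of two sizes.

- Inspecting the stack, crossing $K$ and rebuilding $K$ involve inputs of size $O(ds)$.
- Attaching $P$, pushing its pairs and updating the counters involve inputs of size $O(\operatorname{vol}(P))$. For the counters, sort the edges from $P\cap Q$ to cells by cell, and count each group.

So each iteration has depth $O(\log n)$, and the total depth is $O(s\log^3 n)$. The paths $P$ are vertex-disjoint, so their volumes sum to at most $2m$. The total work is therefore

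$$O\big((s\log^2 n\cdot ds+m)\log n\big)=O(m\log^3 n). \qquad ∎$$

## 5. Proof of the theorem

Apply Lemmas 2 and 4 to obtain a normal tree $T$, rooted at $r$, that contains $Q$. Every component $C$ of $G-T$ has $w(C)\le s$.

Compute these components by (P1). Find the anchor $x_C$ of each, and a neighbor $y_C\in C$ of it, by sorting the edges that leave $T$ by component and by the depth of their end in $T$. The depths can be recorded as the paths are attached.

For all $C$ in parallel, run an ordinary DFS of $G[C]$ from $y_C$, starting with fresh blocks and reading one block per step. If the first remaining block of the current vertex contains an unvisited vertex of $C$, move to one such vertex. Otherwise discard the block, and backtrack if it was the last one.

Each step visits a vertex or discards a block, so there are at most $2w(C)\le2s$ steps. A step takes $O(d)$ work and $O(\log n)$ depth. Together these searches take $O(d\,w(V))=O(m)$ work and $O(s\log n)$ depth.

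Attach each resulting tree to $T$ by the edge $x_Cy_C$. Attaching one of them changes neither the other components nor their anchors. So Lemma 3, applied to each in turn, shows that the result is a normal spanning tree of $G$. It is therefore a DFS tree rooted at $r$.

The cost is dominated by Lemma 2, which takes $O(m\log^4 n)$ work and $O(\sqrt n\log^4 n)$ depth. ∎

**Remark (doing without (P2)).** For the randomized statement of [8], the matching in Lemma 1 can be found directly, in the spirit of Israeli and Itai [10]. In each trial, every unmatched stack with an unmatched new candidate proposes to one such candidate uniformly at random. Each candidate that receives proposals accepts one.

Fix a proposing stack and condition on all other proposals. If they cover at least half of its unmatched new candidates, the number of those candidates at least halves. Otherwise, with probability at least $1/2$, its proposal is uncontested and it is matched. By Chernoff and union bounds, the matching is maximal after $O(\log n)$ trials with high probability. Each trial makes $O(1)$ calls to (P1). This version of the algorithm uses only (P1), and takes $O((m+n)\log^3 n)$ work and $O(\sqrt n\log^3 n)$ depth with high probability.
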